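\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title{Three-fold elementary contractions to terminal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
We extend Kawakita's classification of three-fold divisorial contractions to points by removing the assumption that the exceptional divisor is prime. We prove that a birational morphism between terminal three-folds with relatively ample anti-canonical divisor contracts at most five divisors to a point, and at most four to a non-Gorenstein point. We determine exactly which sequences of discrepancies occur. Over a point of type c$A/n$ with $n\ge2$, every such contraction is a monomial blow-up given by at most three neighbouring weights. All the contractions to non-Gorenstein points, and all those with a discrepancy greater than one, are classified in terms of the known divisorial contractions.
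\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The steps of the minimal model program are governed by morphisms along which the canonical divisor is negative, see \cite{KM98}. In dimension three one can hope to write these morphisms down, and this has largely been done when one prime divisor is contracted to a point. However, the exceptional divisor need not be prime once one contracts an extremal face, works equivariantly, or passes to a covering. This paper treats contractions to a point with an arbitrary exceptional divisor. Our varieties are complex analytic germs.

Following \cite{Ka05}, by an \textit{elementary contraction} we mean a proper morphism $f\colon Y\to X$ with connected fibres between terminal varieties such that $-K_Y$ is $f$-ample. Neither $\bQ$-factoriality nor a bound on the relative Picard number is assumed. We call $f$ an \textit{elementary contraction to} $P\in X$ if it is an isomorphism exactly over $X\setminus P$. It is a \textit{divisorial contraction to} $P$ if in addition its exceptional locus is a prime divisor.

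Three-fold divisorial contractions to a point $P$ of index $n$ have a long history. Kawamata \cite{Km96} settled the case of quotient singularities, and Hayakawa \cite{Ha99}, \cite{Ha00} that of discrepancy $1/n$ for $n\ge2$. Kawakita treated Gorenstein points in \cite{Ka01}, \cite{Ka02}, \cite{Ka03}. In \cite{Ka05} he proved for $n\ge2$ that the contraction is a weighted blow-up if $P$ is of type c$A/n$, and listed the possible discrepancies for the other types. The remaining cases of discrepancy greater than $1/n$ were made explicit in \cite{Ha05}, \cite{Ka12} and \cite{Ya18}, see \cite[Theorem 3.5.8]{Ka24}. These classifications all concern a prime exceptional divisor. Reducible ones, whose components have a common discrepancy, appear as auxiliary coverings in \cite[Section 3]{Ka05}.

We consider a germ $f\colon Y\to X$ of a three-fold elementary contraction to a point $P$ of index $n\ge1$, and write
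\begin{align*}
K_Y=f^*K_X+\sum_{i=1}^k\frac{a_i}{n}E_i,\qquad 1\le a_1\le\dots\le a_k,
\end{align*}
with distinct prime divisors $E_i$. Their union is the exceptional locus, since the sum is $f$-anti-ample. The following extends \cite[Theorem 1.1]{Ka05}, which deals with $k=1$ and $n\ge2$.

\begin{theorem}\label{thm:MT}
Let $f$ be a three-fold elementary contraction to a point $P$ of index $n$.
\begin{enumerate}
\item\label{itm:A}
Suppose that $P$ is of type c$A/n$ with $n\ge2$. Then $k\le3$, and there exists one identification
\begin{align*}
P\in X\cong o\in(x_1x_2+g(z^n,t)=0)\subset\bC^4_{x_1x_2zt}/\tfrac1n(1,-1,b,0)
\end{align*}
in which every $E_i$ is obtained by a weighted blow-up, with weights $w_i=(p_i,da_i-p_i,a_i,n)/n$. Here $d$ is the order of $g(z^n,0)$ in $z$, and the following hold.
\begin{enumerate}
\item $0<p_i<da_i$, and $(a_i-bp_i)/n$ is an integer co-prime to $p_i$.
\item $g$ has weighted order $da_k/n$ for $\wt(z,t)=(a_k/n,1)$.
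\item $|p_ia_j-p_ja_i|=n$ for $i\neq j$.
\end{enumerate}
For sufficiently divisible $m$, the morphism $f$ is the blow-up of the ideal generated by the invariant monomials whose $w_i$-weight is at least $ma_i/n$ for all $i$. Conversely, all such data arise from an elementary contraction.
\item\label{itm:list}
In general $(a_1,\dots,a_k)$ is, up to order, a subsequence of one of the sequences in Table \textup{\ref{tbl:MT}}. In each line of the table, every non-empty subsequence occurs. In particular $k\le5$, and $k\le4$ if $n\ge2$. Moreover $k=5$ only if $P$ is of type c$E_8$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{}\label{tbl:MT}
\begin{tabular}{l|l}
\hline
\multicolumn{1}{c|}{$P$} & \multicolumn{1}{c}{sequences ($c,c'\ge1$, $c$ co-prime to $c'$)}\\
\hline
c$A/n$, $n\ge2$ & $(c,c',c+c')$\\
c$Ax/2$, c$Ax/4$ & $(1,1)$\\
c$D/2$ & $(1,c,c+1)$, $(2,2c-1,2c+1)$, $(1,2,2)$, $(1,1,1)$\\
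c$D/3$ & $(1,1,1)$\\
c$E/2$ & $(1,2)$, $(1,1,1,1)$\\
Gorenstein & $(c,c',c+c')$, $(1,2,2)$, $(1,1,3)$, $(1,1,1,2)$, $(1,1,1,1,1)$\\
\hline
\end{tabular}
\end{table}

The next two theorems determine the contractions themselves over the points of the other types.

\begin{theorem}\label{thm:construction}
Let $f_1\colon(Y_1\supset E)\to(X\ni P)$ be a three-fold divisorial contraction to $P$ with discrepancy $a/n$. Consider a morphism $Z\to Y_1$ composed of elementary contractions to finitely many distinct points of $E$, each of whose exceptional divisors has discrepancy at most $a/n$ with respect to $K_X$.
\begin{enumerate}
\item\label{itm:descent}
Every elementary contraction $Y\to X$ to $P$ is the anti-canonical model over $X$ of such a $Z$ with $E=E_k$, and $Z\dashrightarrow Y$ is an isomorphism in codimension one.
\item\label{itm:ascent}
Suppose that $a\ge2$. Then $Z$ arises in this way if and only if neither of the following holds.
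\begin{enumerate}
\item $P$ is of type c$E/2$, and a point of index $2$ of $Y_1$ is blown up.
\item $P$ is of type c$E_7$, and two points of $Y_1$, of indices $3$ and $5$, are blown up.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:minimal}
Let $P$ be a point of index $n\ge2$ not of type c$A/n$, and $M$ the set of the exceptional divisors of the divisorial contractions to $P$ with discrepancy $1/n$. Then every non-empty subset of $M$ is the set of the exceptional divisors of an elementary contraction to $P$, unless $P$ is of type c$D/2$ and $M=\{E,E',E''\}$ with $\ord_E\ge\min\{\ord_{E'},\ord_{E''}\}$ on $\cO_X$. In that case, exactly the subsets containing both $E'$ and $E''$ have to be excluded.
\end{theorem}

When $a\ge2$, the points blown up in Theorem \ref{thm:construction} are of type c$A/r$, c$Ax/4$ or c$D/3$, so $Z\to Y_1$ is given by Theorems \ref{thm:MT}(\ref{itm:A}) and \ref{thm:minimal}. Thus the classification is complete for $n\ge2$, and for $n=1$ when $a_k\ge2$. We give no explicit list when $P$ is a Gorenstein c$D$ or c$E$ point and all $a_i=1$, a case which lies outside \cite[Theorem 3.5.8]{Ka24} already for $k=1$. Theorems \ref{thm:MT}(\ref{itm:list}) and \ref{thm:construction}(\ref{itm:descent}) do cover it.

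Behind these results is a hereditary property, in which other divisors are allowed to contract to curves.

\begin{theorem}\label{thm:heredity}
Let $f\colon Y\to X$ be a birational elementary contraction of three-folds. Every non-empty set of prime divisors contracted by $f$ to a point $P$ is the set of the exceptional divisors of a unique elementary contraction to $P$.
\end{theorem}

Consequently a fibre of any such $f$ contains at most five surfaces.

We outline the proofs. The Riemann--Roch method of \cite{Ka05} needs the reduced exceptional divisor to be proportional to $K_Y$, which fails when the $a_i$ differ. Instead we characterise the set $\{E_1,\dots,E_k\}$ by comparing valuations normalised by their discrepancies. After extracting only $E_k$, the other divisors are centred at the few points where $E_k$ is not Cartier, and over each of these points they again form an elementary contraction. This makes the problem inductive.

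Several ingredients have precedents. Extracting a divisor at a canonical threshold goes back to Corti \cite{Co95}. Locating divisors of small discrepancy over the non-Gorenstein points of $Y_1$ is the idea of \cite[Lemma 3.3]{Ka05}. The closest earlier work is that of J.~A.~Chen \cite{Ch14}, \cite{Ch15}. In order to factorise $f_1$, he extracted one divisor over a non-Gorenstein point of $Y_1$, proved that $-K_Z$ is nef and computed the new discrepancy. This implicitly provides contractions with $k=2$, and our Lemma \ref{lem:nef} is a variant of his computation. H.-K.~Chen \cite{Ch23} studied further such links between divisorial contractions.

Section \ref{sec:valuative} contains the valuative criterion and proves Theorems \ref{thm:heredity} and \ref{thm:construction}(\ref{itm:descent}). Section \ref{sec:ordinary} treats the infinite series of discrepancies and proves Theorem \ref{thm:MT}(\ref{itm:A}). Section \ref{sec:minimal} deals with the case where all $a_i=1$. Section \ref{sec:exceptional} finishes Theorem \ref{thm:construction}, and the examples in Section \ref{sec:examples} finish Theorem \ref{thm:MT}.

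\section{Valuative results}\label{sec:valuative}
Fix a three-fold terminal germ $P\in X$ of index $n$ with maximal ideal $\fm$. A \textit{divisor over $P$} is a prime divisor over $X$ whose centre is $P$. For such a divisor $G$ we let $\alpha(G)>0$ denote its discrepancy and set
\begin{align*}
v_G:=\ord_G/\alpha(G).
\end{align*}
By a \textit{function} we mean a non-zero semi-invariant function $h$ on the index-one cover, and we set $\ord_Gh:=(\ord_Gh^n)/n$. If $h$ has the same weight as $\omega^l$ for a generator $\omega$ of the canonical sheaf of the cover, then $\omega^l/h$ descends to $X$. Hence
\begin{align}\label{eqn:congruence}
\ord_Gh\equiv l\alpha(G)\quad\textrm{modulo }\bZ.
\end{align}

Let $\Sigma$ be a non-empty finite set of divisors over $P$. Set $v_\Sigma:=\min_{E\in\Sigma}v_E$ and $I_m(\Sigma):=\{h\in\cO_X\mid v_\Sigma(h)\ge m\}$. We use the following terms.
\begin{itemize}
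\item $G$ \textit{dominates} $\Sigma$, written $G\succeq\Sigma$, if $v_G(h)\ge v_\Sigma(h)$ for every function $h$. Nothing dominates the empty set. Between single divisors, $\succeq$ is a partial order.
\item A function $h$ \textit{singles out} $E\in\Sigma$ if $v_E(h)<v_F(h)$ for every other $F\in\Sigma$. Such an $h$ exists exactly when $E$ does not dominate $\Sigma\setminus\{E\}$.
\item $\Sigma$ is \textit{bounded} if there exists an effective $\bQ$-Cartier $\bQ$-divisor $B$ such that $(X,B)$ is klt and $v_E(B)\ge1$ for all $E\in\Sigma$.
\item $\Sigma$ is \textit{admissible} if it is the set of the exceptional divisors of an elementary contraction to $P$. A divisor $E$ is \textit{extremal} if $\{E\}$ is admissible.
\end{itemize}

\begin{theorem}\label{thm:criterion}
$\Sigma$ is admissible if and only if the following hold.
\begin{enumerate}
\item\label{itm:c1} $\Sigma$ is bounded.
\item\label{itm:c2} No divisor over $P$ outside $\Sigma$ dominates $\Sigma$.
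\item\label{itm:c3} Every member of $\Sigma$ is singled out by some function.
\end{enumerate}
The contraction is then $\Proj\bigoplus_mI_m(\Sigma)\to X$. The three conditions also hold for the set of all the divisors contracted to $P$ by any birational elementary contraction, provided that it is non-empty.
\end{theorem}

\begin{proof}
Let $f\colon Y\to X$ be a birational elementary contraction and $\Sigma$ the set of the divisors contracted to $P$. Write $K_Y=f^*K_X+A$, so that $A$ is effective and $-A$ is $f$-ample. Take a large and divisible $m$ and a general $h\in f_*\cO_Y(-mA)$. Then $B:=(\dv h)/m$ gives (\ref{itm:c1}), with $v_E(B)=1$ for $E\in\Sigma$. A divisor $G\notin\Sigma$ over $P$ is exceptional over the terminal variety $Y$, so $\ord_Gh=m\ord_GA<m\alpha(G)$. This is (\ref{itm:c2}). For $E\in\Sigma$, let $E'$ be the sum of the other members. The sheaf $\cO_Y(-mA-E')$ is generated by global sections, and a general one singles out $E$.

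Conversely assume the three conditions. The ideals $I_m(\Sigma)$ are $\fm$-primary, and $B$ may be replaced with $1/m$ times the divisor of a general element of $I_m(\Sigma)$. Thus we may work on an algebraisation of $X$. By \cite[Corollaries 1.4.3 and 1.3.2]{BCHM10}, there exists a projective birational morphism $W\to X$ from a $\bQ$-factorial variety which extracts exactly $\Sigma$, and $-K_W$ has an ample model $f\colon Y\to X$. We have $Y=\Proj\bigoplus_mI_m(\Sigma)$, so $f$ is an isomorphism outside $P$. The exceptional divisors of $f$ form a subset $\Sigma_0$ of $\Sigma$, the divisor $A:=K_Y-f^*K_X$ is $f$-anti-ample, and
\begin{align*}
I_m(\Sigma_0)=f_*\cO_Y(-mA)=I_m(\Sigma)
\end{align*}
for divisible $m$. Hence $\Sigma_0=\Sigma$ by (\ref{itm:c3}). If a divisor $G$ exceptional over $Y$ had non-positive discrepancy with respect to $K_Y$, then $\ord_GA\ge\alpha(G)$ and so $G\succeq\Sigma$. Thus $Y$ is terminal by (\ref{itm:c2}).
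\end{proof}

Conditions (\ref{itm:c2}) and (\ref{itm:c3}) together say that no divisor $G$ over $P$ dominates $\Sigma\setminus\{G\}$. This property and (\ref{itm:c1}) pass to non-empty subsets, which proves Theorem \ref{thm:heredity}.

By \cite{Km96}, a terminal quotient singularity of index $r\ge2$ has exactly one extremal divisor, which we call its \textit{Kawamata divisor}. It is given by weights $(m,1,r-m)/r$ with $0<m<r$ in orbifold coordinates, and it is the only divisor with discrepancy $1/r$.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item\label{itm:o1} If $G\succeq\Sigma$, and $h$ singles out $E\in\Sigma$ with $v_G(h)\le v_E(h)$, then $G\succeq E$.
\item\label{itm:o2} If $\Sigma$ is bounded and $G\succeq\Sigma$, then some extremal divisor dominates $G$.
\item\label{itm:o3} If $P$ is a quotient singularity of index $\ge2$, then its Kawamata divisor $F$ dominates every divisor $G$ over $P$.
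\end{enumerate}
\end{lemma}

\begin{proof}
For any function $h'$ and large $N$ we have $v_G(h^Nh')\ge v_\Sigma(h^Nh')=v_E(h^Nh')$, whence (\ref{itm:o1}).

Every divisor dominating $\Sigma$ has non-positive discrepancy for the klt pair $(X,B)$. There are only finitely many of them by \cite[Proposition 2.36]{KM98}. A maximal one among those dominating $G$ is extremal by Theorem \ref{thm:criterion}, whence (\ref{itm:o2}).

Statement (\ref{itm:o3}) is a well-known form of Kawamata's theorem. Given $h\in\fm$, take $\mathfrak a=(h)+\fm^N$ with $N$ large. The maximum of $v_{G_0}(\mathfrak a)$ is the inverse of the canonical threshold of $\mathfrak a$, and it is attained by some $G_0$ on a log resolution. Then $\{G_0\}$ is bounded, and $F\succeq G_0$ by (\ref{itm:o2}). Hence $v_G(h)=v_G(\mathfrak a)\le v_F(\mathfrak a)=v_F(h)$.
\end{proof}

\begin{corollary}\label{cor:extremal}
A bounded set $\Sigma$ of extremal divisors is admissible if and only if no extremal divisor $E$ dominates $\Sigma\setminus\{E\}$.
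\end{corollary}

\begin{proof}
Only condition (\ref{itm:c2}) of Theorem \ref{thm:criterion} needs to be deduced. If $G\succeq\Sigma$, take an extremal $E\succeq G$. By assumption $E$ belongs to $\Sigma$ and is singled out. Then $G\succeq E$ by Lemma \ref{lem:order}(\ref{itm:o1}), so $G=E$.
\end{proof}

Henceforth $f_1\colon(Y_1\supset E)\to(X\ni P)$ denotes a divisorial contraction to $P$ with discrepancy $\alpha(E)=a/n$. For a divisor $G\neq E$ over $P$, let $\alpha'(G)$ be its discrepancy with respect to $K_{Y_1}$ and set $v'_G:=\ord_G/\alpha'(G)$. We have
\begin{align}\label{eqn:discrepancy}
\alpha(G)=\alpha'(G)+\alpha(E)\ord_GE.
\end{align}
If $\alpha(G)\le\alpha(E)$, then $0<\ord_GE<1$. The centre of $G$ on $Y_1$ is then a point at which $E$ is not Cartier, and this point is non-Gorenstein by \cite[Corollary 5.2]{Km88}.

\begin{theorem}\label{thm:descent}
Let $\Sigma$ be admissible and $E$ a member with the largest discrepancy. For $Q\in Y_1$, let $\Sigma_Q$ be the set of the members with centre $Q$. Then $\Sigma_Q$ is empty or admissible over the germ $Q\in Y_1$.
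\end{theorem}

\begin{proof}
The birational transform of the divisor $B$ in the first part of the proof of Theorem \ref{thm:criterion} shows that $\Sigma_Q$ is bounded. Suppose that a divisor $G$ over $Q$ dominates $\Sigma_Q\setminus\{G\}$ over $Y_1$. For non-zero $h\in\cO_X$, set $\lambda:=v_{\Sigma\setminus\{G\}}(h)$. The $\bQ$-Cartier $\bQ$-divisor $D:=f_1^*\dv h-\lambda\alpha(E)E$ is effective. By (\ref{eqn:discrepancy}), a divisor $F$ over $Q$ satisfies $v_F(h)\ge\lambda$ if and only if $v'_F(D)\ge\lambda$. This holds for all $F\in\Sigma_Q\setminus\{G\}$, and hence for $G$. Therefore $G$ dominates $\Sigma\setminus\{G\}$ over $X$, which is a contradiction.
\end{proof}

The contractions defined by the sets $\Sigma_Q$ glue to a morphism $Z\to Y_1$. Since $Z$ and $Y$ have the same exceptional divisors over $X$, Theorem \ref{thm:construction}(\ref{itm:descent}) follows.

We prepare two lemmata for the converse. Let $D_h$ denote the birational transform on $Y_1$ of the divisor defined by a function $h$. With $\theta_G:=1-\alpha'(G)/\alpha(G)\in(0,1)$, we have
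\begin{align}\label{eqn:theta}
v_G(h)=\theta_Gv_E(h)+(1-\theta_G)v'_G(D_h).
\end{align}

\begin{lemma}\label{lem:centre}
Suppose that $E\in\Sigma$ and that $G\notin\Sigma$ dominates $\Sigma$. Let $x$ be a function which is not a unit.
\begin{enumerate}
\item\label{itm:l1} If $v_\Sigma(x)=v_E(x)$, then the centre of $G$ on $Y_1$ lies in $D_x$.
\item\label{itm:l2} Suppose that this centre is a quotient singularity $Q\notin D_x$ with Kawamata divisor $F$. Then $v_G(x)\le v_F(x)$. If $F\in\Sigma$ is singled out by $h$, then $v_G(h)>v_F(h)$. In particular $x$ does not single out $F$ in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (\ref{itm:l1}) follows from (\ref{eqn:theta}). In (\ref{itm:l2}) we have $v'_G\le v'_F$ by Lemma \ref{lem:order}(\ref{itm:o3}). Since $\theta_G/(1-\theta_G)=\alpha(E)v'_G(E)$, this gives $\theta_G\le\theta_F$ and $v_G(x)\le v_F(x)$. Suppose that $v_G(h)\le v_F(h)$. Then $G\succeq F$ by Lemma \ref{lem:order}(\ref{itm:o1}), and evaluation at $x$ gives $\theta_G=\theta_F$. Now (\ref{eqn:theta}) shows that $F\succeq G$. Hence $G=F\in\Sigma$, a contradiction.
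\end{proof}

By the general elephant theorem \cite{Ka03}, \cite[Theorem 1.4]{Ka05}, a general $S\in|-K_{Y_1}|$ has at worst Du Val singularities. By inversion of adjunction, $(Y_1,S)$ is plt and canonical. If $\alpha'(F)<1$, then (\ref{eqn:congruence}) on $Y_1$ therefore gives
\begin{align}\label{eqn:elephant}
\ord_FS=\alpha'(F).
\end{align}

\begin{lemma}\label{lem:bounded}
A finite set consisting of $E$ and divisors $F$ over $P$ with $\alpha'(F)<1$ is bounded.
\end{lemma}

\begin{proof}
Set $S_X:=f_1(S)$. Since $K_{Y_1}+S=f_1^*(K_X+S_X)$, the pair $(X,S_X)$ is plt. We have $v_E(S_X)=v_F(S_X)=1$ by (\ref{eqn:elephant}). Take $B=(1-\varepsilon)S_X+\varepsilon NH$, where $H$ is a general hyperplane section through $P$, the number $N$ exceeds all the discrepancies concerned, and $\varepsilon>0$ is small.
\end{proof}

\section{Contractions of ordinary type}\label{sec:ordinary}
We first recall the classification of $f_1$. Smooth points and c$A$ points are counted as type c$A/1$, and quotient singularities as type c$A/n$. The \textit{fictitious singularities} of a terminal point are the members of its basket, see \cite{Re87}.

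\begin{theorem}[\cite{Ka01}, \cite{Ka02}, \cite{Ka03}, \cite{Ka05}]\label{thm:Kawakita}
Suppose that $a\ge2$ or that $P$ is of type c$A/n$. Then either $f_1$ belongs to Table \textup{\ref{tbl:exceptional}}, or it is a weighted blow-up with $\wt(x_1,x_2,z,t)=(r_1,r_2,a,n)/n$ in one of the following situations.
\begin{itemize}
\item[(A)] $X$ and the weights are as in Theorem \textup{\ref{thm:MT}(\ref{itm:A})} with $k=1$ and $n\ge1$. All such data define a divisorial contraction.
\item[(B)] $P$ is of type c$D$ or c$D/2$, and $X$ is a hypersurface in $\bC^4/\frac1n(1,1,1,0)$. Here $r_2=r_1+n$, $a$ is odd, $3\le a<r_1$, and $r_1+r_2=ad$ with $n\mid d$.
\item[(C)] $P$ is of type c$D$ or c$D/2$, and $X\subset\bC^5_{x_1x_2ztu}/\frac1n(1,1,1,0,1)$ with $\wt u=(r_1+n)/n$. One of its two equations is $u^2+x_1x_2+p(z,t)=0$, of weighted order $(r_1+r_2)/n$. Here $r_2=r_1+2n$, $2\le a<r_1$, and $r_1+n=al$ with $l\equiv1$ modulo $n$.
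\end{itemize}
In \textup{(A)}, \textup{(B)} and \textup{(C)}, the origin $Q_i$ of the $x_i$-chart is a quotient singularity of index $r_i$, and $E$ is Cartier outside $Q_1$ and $Q_2$.
\end{theorem}

\begin{table}[ht]
\caption{}\label{tbl:exceptional}
\begin{tabular}{l|c|l|l}
\hline
No & $a$ & $P$ & points at which $E$ is not Cartier\\
\hline
2 & $2$ & $n=1$ & one quotient point, of index $7$\\
6 & $2$ & $n=1$ & two quotient points, of indices $3$ and $5$\\
8 & $2$ & c$E/2$ & two quotient points, of indices $2$ and $6$\\
14 & $2,4$ & $n=1$ or c$D/2$ & one quotient point, of index $r$\\
$15'$a & $2$ & $n=1$ or c$D/2$ & one point, of index $r\ge3$ and of type c$A/r$\\
&&& or c$D/3$, with two fictitious singularities\\
$15'$b & $3$ & $n=1$ & one point, of type c$Ax/4$\\
\hline
\end{tabular}
\end{table}

The numbers in the table are those of \cite[Theorem 2.3]{Ka05}. For (B) and (C) see \cite[Theorems 1.2, 4.3 and Addendum]{Ka05}. In (C) with $n=1$ we have absorbed into $x_2$ the terms of $p$ divisible by $x_1$. We say that $f_1$ is \textit{of ordinary type} in (A), (B) and (C), and assume this in the present section.

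When $r_i\ge2$, let $F_i$ be the Kawamata divisor over $Q_i$. Write $\alpha(F_i)=c_i/n$ and $\ord_{F_i}E=m_i/r_i$. By (\ref{eqn:discrepancy}),
\begin{align}\label{eqn:determinant}
r_ic_i-am_i=n.
\end{align}

\begin{lemma}\label{lem:c_i}
$c_i$ is co-prime to $a$. Modulo $a$, the pair $(c_1,c_2)$ is $(-2,2)$ in \textup{(B)} and $(-1,1)$ in \textup{(C)}.
\end{lemma}

\begin{proof}
Choose $b_i$ so that $x_i^{b_i}$ has the weight of $z$, which is the weight of $\omega$. Let $\Lambda_i\subset\bZ^2$ consist of the pairs $(p,q)$ with $q\equiv b_ip$ modulo $n$. It has index $n$ and its second projection is surjective. Since $\ord_{F_i}x_i=m_i/n$, both $(r_i,a)$ and $(m_i,c_i)$ lie in $\Lambda_i$ by (\ref{eqn:congruence}). They form a basis by (\ref{eqn:determinant}). Thus $c_i$ is co-prime to $a$, and (\ref{eqn:determinant}) determines $(m_i,c_i)\in\Lambda_i$ modulo $\bZ(r_i,a)$. Solutions for $i=1,2$ are $-(d,2)$, $(d,2)$ in (B), and $-(l,1)$, $(l,1)$ in (C).
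\end{proof}

\begin{theorem}\label{thm:ordinary}
Let $E\in\Sigma\subset\{E,F_1,F_2\}$, and suppose that all the members have discrepancy at most $a/n$. If $a\ge2$ or $\#\Sigma\le2$, then $\Sigma$ is admissible.
\end{theorem}

\begin{proof}
$\Sigma$ is bounded by Lemma \ref{lem:bounded}. We claim that
\begin{align}\label{eqn:three}
v_\Sigma(h)=v_E(h)\quad\textrm{for }h=t,\ z,\ x_1x_2.
\end{align}
For $t$ this holds because $\ord_Et=1$. Let $F_i\in\Sigma$. If $h$ has the weight of $z^j$ and $v_E(h)=j<r_i$, then $\ord_{F_i}h\ge j\alpha(F_i)-j/r_i$, so $v_{F_i}(h)\ge j$ by (\ref{eqn:congruence}). This remark applies to $z$ with $j=1$, to $x_1x_2$ in (B) with $j=d$, and to $u$ in (C) with $j=l$. Indeed $d<r_1$ and $l<r_1$ follow from the inequalities in Theorem \ref{thm:Kawakita}. The claim for $x_1x_2$ in (A) and (C) now follows from $x_1x_2=-g$ and $x_1x_2=-u^2-p$.

Let $\{i,j\}=\{1,2\}$ and $F_i\in\Sigma$. Since $Q_i\notin D_{x_i}$, we obtain from (\ref{eqn:theta}) and (\ref{eqn:three}) that
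\begin{align*}
v_{F_i}(x_i)<v_E(x_i),\qquad v_{F_i}(x_j)>v_E(x_j).
\end{align*}
Hence $x_i$ singles out $F_i$. If $\Sigma=\{E,F_i\}$, then $x_j$ singles out $E$. If $a\ge2$, then $c_i<a$ by Lemma \ref{lem:c_i}, and $t$ singles out $E$.

Suppose that $G\notin\Sigma$ dominates $\Sigma$. By (\ref{eqn:three}) and Lemma \ref{lem:centre}(\ref{itm:l1}), its centre lies in $E\cap(z=t=x_1x_2=0)=\{Q_1,Q_2\}$. Let it be $Q_i$. If $F_i\notin\Sigma$, including the case $r_i=1$, then $v_\Sigma(x_i)=v_E(x_i)$, against Lemma \ref{lem:centre}(\ref{itm:l1}). If $F_i\in\Sigma$, then Lemma \ref{lem:centre}(\ref{itm:l2}) is contradicted. Thus Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:MT}(\ref{itm:A})}]
Fix an identification as in (A), and set $\Lambda:=\bZ(1,b)+\bZ(0,n)$. Call $e=(p,q)\in\Lambda$ \textit{allowed} if it is primitive, $0<p<dq$, and $g$ has weighted order $dq/n$ for $\wt(z,t)=(q/n,1)$. The last condition persists when $q$ decreases, so (a) and (b) say that all $(p_i,a_i)$ are allowed. An allowed vector defines an extremal divisor $E(e)$ by the weights $(p,dq-p,q,n)/n$. The monomial $x_1x_2$ appears in the initial form of the equation for all these weights. Hence, if a function is expanded in the monomials not divisible by $x_1x_2$, then its order along any $E(e)$ is the least weight which appears. This gives the description of $f$ as a monomial blow-up, once the $E_i$ are known to be of the form $E(e)$.

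Let $E=E(e)$ with $e=(r_1,a)$. At $Q_1$ we have orbifold coordinates $s,z',t'$ with $x_1=s^{r_1/n}$, $z=s^{a/n}z'$ and $t=st'$. The divisor $F_1$ has weights $(m_1,1,r_1-m_1)/r_1$ in them. It is therefore the monomial valuation in $x_1,z,t$ with weights $(m_1,c_1,n)/n$. Here $e_1:=(m_1,c_1)$ is the unique $(p,q)\in\Lambda$ with $r_1q-ap=n$ and $0<p<r_1$. If $c_1\le a$, then $e_1$ is allowed and $F_1=E(e_1)$. Symmetrically, if $c_2\le a$, then $F_2=E(e_2)$ for the unique $e_2=(p,q)\in\Lambda$ with $r_1q-ap=-n$ and $0<dq-p<r_2$. When both hold, $e_1+e_2$ is a multiple of $e$, and hence equals $e$ or $2e$.

Given $f$, take the identification which Theorem \ref{thm:Kawakita} attaches to $E=E_k$. By Theorem \ref{thm:descent}, the other $E_i$ are among $F_1$ and $F_2$. If both occur and $e_1+e_2=2e$, then the three discrepancies are equal and the weights of $E$ are the mean of those of $F_1$ and $F_2$. Then $E\succeq\{F_1,F_2\}$, which is impossible. Thus (c) holds.

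Conversely, take allowed vectors satisfying (c), and let $e=(r_1,a)$ be one with the largest second entry. Another vector $(p,q)$ with $r_1q-ap=n$ has $p<r_1$ and so equals $e_1$. Likewise one with $r_1q-ap=-n$ equals $e_2$. If both occur, then (c) forces $e_1+e_2=e$, so $a\ge2$. We conclude by Theorem \ref{thm:ordinary}.
\end{proof}

This proof also works for $n=1$ whenever $E_k$ belongs to (A). It shows that the $a_i$ are pairwise co-prime, and that $a_3=a_1+a_2$ if $k=3$. Together with Lemma \ref{lem:c_i}, this verifies Table \ref{tbl:MT} whenever $E_k$ is of ordinary type.

\begin{corollary}\label{cor:two}
Over a point of type c$A/r$ with two fictitious singularities, an admissible set has at most two members. Their discrepancies are $1/r$ or $2/r$, and $2/r$ occurs at most once.
\end{corollary}

\begin{proof}
The monomial $t^2$ appears in $g$, so $da_k\le2r$, while $r\mid d$. If $a_k=2$, then $d=r$ and only one allowed vector has second entry $1$. The statement follows from the preceding paragraph.
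\end{proof}

\section{Case of minimal discrepancies}\label{sec:minimal}
Let $M$ be the set of the extremal divisors over $P$ with discrepancy $1/n$. We take the following facts from Hayakawa's complete lists. Parts (\ref{itm:h2}) and (\ref{itm:h3}) are used only for Theorem \ref{thm:minimal}.

\begin{theorem}[\cite{Ha99}, \cite{Ha00}]\label{thm:Hayakawa}
\begin{enumerate}
\item\label{itm:h1} If $P$ is of type c$Ax/2$ or c$Ax/4$, then $\#M\le2$.
\item\label{itm:h2} If $P$ is of type c$D/2$, then $\#M\le3$.
\item\label{itm:h3} Let $P$ be of type c$D/3$ or c$E/2$, written as $u^2+x^3+xg(y,z)+h(y,z)=0$ in $\bC^4_{uxyz}/\frac1n(3,2,1,1)$. For each $E\in M$ there is, up to a constant, exactly one linear form $\ell(y,z)$ with $\ord_E\ell>1/n$. It divides the leading form of $h$, and at most two members of $M$ have the same $\ell$.
\end{enumerate}
\end{theorem}

Over a point of type c$Ax/2$, c$Ax/4$ or c$D/3$, every extremal divisor belongs to $M$ by Theorem \ref{thm:Kawakita}. In particular $k\le2$ for the first two types.

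\begin{theorem}\label{thm:bound}
Suppose that $a_1=\dots=a_k=1$. Then $k\le3$ if $P$ is of type c$D$, c$D/2$ or c$D/3$\textup{;} $k\le4$ if it is of type c$E/2$, c$E_6$ or c$E_7$\textup{;} and $k\le5$ if it is of type c$E_8$.
\end{theorem}

\begin{proof}
Let $S_X$ be a general elephant of $X$. It has a Du Val singularity, of type $D$ for c$D$ and c$D/2$, of type $E_6$ for c$D/3$, and of type $E_7$ for c$E/2$, see \cite{Re87}. Since $(X,S_X)$ is canonical, $\ord_{E_i}S_X=1/n$. Hence its birational transform, on $Y$ or on the model $Y_1$ of $E=E_k$, is a crepant partial resolution of $S_X$. This transform is relatively ample, so it meets each exceptional divisor in a curve.

\begin{step}
\itshape The theorem holds for c$D$ and c$D/2$.
\end{step}

Let $S$ be the transform on $Y$. The divisor $\sum E_i$ is $\bQ$-Cartier. Let $e$ be the pull-back of its restriction to the minimal resolution of $S_X$, which is of type $D_N$. An exceptional curve has negative intersection with $e$ if it appears on $S$, and zero intersection otherwise. The curves on $S$ have positive integral coefficients in $e$, whose sum is at least $k$. Every element of $\fm$ vanishes along $\sum E_i$, so $e$ is at most the fundamental cycle.

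Use the standard coordinates of the root system, in which the curves are $\varepsilon_j-\varepsilon_{j+1}$ for $j<N$ and $\varepsilon_{N-1}+\varepsilon_N$. Then $e=\sum\lambda_j\varepsilon_j$ with $\lambda_1\ge\dots\ge\lambda_{N-1}\ge|\lambda_N|$. The $j$-th curve has coefficient $\lambda_1+\dots+\lambda_j$ for $j\le N-2$. The last two have coefficients $(\lambda_1+\dots+\lambda_{N-1}\mp\lambda_N)/2\le1$. If the $j$-th curve with $j\le N-2$ appears on $S$, then $\lambda_j>0$. The coefficients of such curves are therefore distinct elements of $\{1,2\}$. If $2$ occurs, then $\lambda_{N-1}=\lambda_N=0$ and neither of the last two curves appears on $S$. In any case the sum is at most $3$.

\medskip
For the other types we use $k=1+\sum_Q\#\Sigma_Q$ from Theorem \ref{thm:descent}. A member $F$ of $\Sigma_Q$ has $\alpha'(F)<1/n$, so $Q$ has index greater than $n$. We need two restrictions on these points. The first is Kawakita's formula \cite[proof of Theorem 2.3]{Ka05}
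\begin{align}\label{eqn:RR}
\sum\frac{v(r-v)}{r}=2-\frac anE^3<2.
\end{align}
The sum runs over the fictitious singularities of $Y_1$ at which $E$ is not Cartier, $r$ is the index, and $v$ with $0<v<r$ is the class of $E$. Thus there are at most three terms, and at most two with $r\ge3$. A point of type c$Ax/4$ at which $E$ is not Cartier has exactly one term with $r\ge3$, and it contributes at least $1$ in total.

The second is that the Milnor numbers of the singularities of the transform of $S_X$ on $Y_1$ add up to less than that of $S_X$. This transform is anti-canonical. By semi-continuity its Milnor number is at least $5$, $6$, $7$ at a point of type c$Ax/4$, c$D/3$, c$E/2$ respectively, and it is positive at every non-Gorenstein point.

Note also that for $Q$ of type c$A/r$, the number $\#\Sigma_Q$ is at most the number of fictitious singularities of $Q$. This follows from \cite{Km96}, Corollary \ref{cor:two} and Theorem \ref{thm:MT}(\ref{itm:A}).

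\begin{step}
\itshape The theorem holds for c$D/3$ and c$E/2$.
\end{step}

The points with $\Sigma_Q\neq\emptyset$ have index at least $3$. If they are all of type c$A/r$, then $k\le3$ by (\ref{eqn:RR}). Suppose that one is of type c$Ax/4$. It carries at most two divisors, and by (\ref{eqn:RR}) there is at most one further point, which is a quotient singularity. Thus $k\le4$. For c$D/3$ the further point is excluded by the Milnor numbers, and no $Q$ is of type c$D/3$. Hence $k\le3$ for c$D/3$. For c$E/2$, a point $Q$ of type c$D/3$ is the only point concerned by (\ref{eqn:RR}), and again $k\le4$.

\begin{step}
\itshape The theorem holds for c$E$.
\end{step}

Now $E\sim K_{Y_1}$, so $Y_1$ has at most three fictitious singularities in all. Over a point of index $2$, the members of $\Sigma_Q$ have discrepancy $1/2$. Thus the bounds already obtained apply to every $Q$. Points of type c$Ax/2$ and c$Ax/4$ have at least two fictitious singularities, and those of type c$D/2$ at least three. Points of type c$D/3$ have two, and those of type c$E/2$ have three. Hence $\#\Sigma_Q$ exceeds the number of fictitious singularities only for c$D/3$ and c$E/2$, and then by one. There is at most one such point, so $k\le5$. If $k=5$, then $Y_1$ has either a point of type c$E/2$, or a point of type c$D/3$ and another non-Gorenstein point. The Milnor numbers add up to at least $7$, and $S_X$ is of type $E_8$.
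\setcounter{step}{0}
\end{proof}

In No 8 of Table \ref{tbl:exceptional}, we have $E^3=1/6$, and $3E$ is Cartier at the point of index $6$, by \cite[Theorem 2.3]{Ka05}.

\begin{lemma}\label{lem:8}
In No 8, the Kawamata divisor $F$ over the point of index $6$ is the unique divisor over $P$ with discrepancy $1/2$, and $\ord_FE=1/3$.
\end{lemma}

\begin{proof}
A divisor $G$ with $\alpha(G)=1/2$ exists by \cite{Km92}. It satisfies $\alpha'(G)+\ord_GE=1/2$. Hence it lies over the point of index $6$, with $\ord_GE=1/3$ and $\alpha'(G)=1/6$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:minimal}}]
A general elephant of $X$ shows that $M$ is bounded, as in Lemma \ref{lem:bounded}. We apply Corollary \ref{cor:extremal}, and may assume that $\#M\ge2$. By Lemma \ref{lem:8}, an extremal divisor $G\notin M$ then exists only for c$D/2$. In that case $\ord_G\fm=1$ by Theorem \ref{thm:Kawakita} and \cite[Lemma 3.8]{Ka05}. Thus $v_G(\fm)\le1<2\le v_M(\fm)$, and $G$ dominates no subset of $M$. Only the members of $M$ have to be tested. Since no extremal divisor dominates another, the case $\#M=2$ is done.

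For c$D/3$ and c$E/2$, let $E\in M$ have the linear form $\ell$. Let $\pi$ be the product of the other linear forms attached to members of $M$. The value of $\pi$ is least exactly at the members with the form $\ell$. Take $h$ which singles out $E$ among these at most two members. Then $\pi^Nh$ singles out $E$ in $M$ for large $N$. Hence $M$ is admissible.

It remains to treat c$D/2$ with $M=\{E,E',E''\}$ and $E\succeq\{E',E''\}$. No set containing $E'$ and $E''$ is admissible. Suppose that $E''\succeq\{E,E'\}$, and take $h$ with $v_{E''}(h)<v_{E'}(h)$. The two dominations give $v_E(h)=v_{E''}(h)$. Then $E''\succeq E$ by Lemma \ref{lem:order}(\ref{itm:o1}), which is absurd. Hence $\{E,E'\}$ is admissible, and so is $\{E,E''\}$.
\end{proof}

\section{The exceptional cases}\label{sec:exceptional}
In this section $f_1$ belongs to Table \ref{tbl:exceptional}, and $Z\to Y_1$ is a non-trivial morphism as in Theorem \ref{thm:construction}. Let $\Sigma$ be the set of the exceptional divisors of $Z\to X$, and $\delta$ the maximum of $\alpha'(F)$ for $F\in\Sigma\setminus\{E\}$. We have $\delta<1$ by Table \ref{tbl:exceptional} and Corollary \ref{cor:two}. A subscript $Z$ denotes the birational transform. The general elephant $S$ of $Y_1$ satisfies $S_Z\sim-K_Z$ by (\ref{eqn:elephant}). When each blown-up point carries only one divisor $F$, we have
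\begin{align}\label{eqn:degree}
K_Z^2\cdot E_Z=\alpha(E)^2E^3-\sum_F(\ord_FE)\,\alpha'(F)^2F^3.
\end{align}

\begin{lemma}\label{lem:nef}
\begin{enumerate}
\item\label{itm:n1} Every irreducible curve $C\subset S\cap E$ satisfies $(-K_Z\cdot C_Z)\ge(-K_{Y_1}\cdot C)-\delta$.
\item\label{itm:n2} Suppose that $(-K_Z\cdot C_Z)\ge0$ for all these curves. Then $\Sigma$ is admissible if one of the inequalities is strict, if $K_Z^2\cdot E_Z>0$, or if $E$ is singled out.
\item\label{itm:n3} Suppose that a member of $|-K_Z|$ meets $E_Z$ set-theoretically in one irreducible curve, on which $-K_Z$ has non-positive degree. Then $\Sigma$ is not admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $C$ is exceptional on a partial resolution of a rational surface singularity, so it is smooth. Only one point $Q$ is blown up in the cases where we use (\ref{itm:n1}), and the statement is to be read on this assumption. Choose $h\in\fm_Q$ with order one on $C$. Near the fibre over $Q$, the divisor $\delta\dv_Zh-K_{Z/Y_1}$ is effective and $\bQ$-Cartier, and it does not contain $C_Z$. Hence $(K_{Z/Y_1}\cdot C_Z)\le\delta$, which is (\ref{itm:n1}).

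In (\ref{itm:n2}), any other curve over $P$ is either contracted by $Z\to Y_1$ or not contained in $S_Z$. Thus $-K_Z$ is nef over $X$, and it defines a crepant morphism $Z\to Y$ to the anti-canonical model. This is finite on every member of $\Sigma\setminus\{E\}$. If $E_Z$ is not contracted, then $Y$ is terminal and $\Sigma$ is admissible. If it is contracted, then $E\succeq\Sigma\setminus\{E\}$ and $0=K_Z^2\cdot E_Z=(-K_Z\cdot S_Z\cdot E_Z)$. This contradicts each of the three assumptions.

If $\Sigma$ is admissible, then $Z$ is isomorphic in codimension one to its anti-canonical model, so $-K_Z$ is big on the normalisation of $E_Z$. An effective divisor on a surface which has non-positive degree on all of its components is not big, by the Zariski decomposition. This proves (\ref{itm:n3}).
\end{proof}

\begin{theorem}\label{thm:one_point}
In No 2, 14, $15'$a and $15'$b, the set $\Sigma$ is admissible and its discrepancies agree with Table \textup{\ref{tbl:MT}}.
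\end{theorem}

\begin{proof}
Let $Q$ be the point at which $E$ is not Cartier, and $r$ its index. A divisor $F$ over $Q$ with $\alpha'(F)=1/r$ and $\alpha(F)=c/n$ satisfies $rc-am=n$ for an integer $m$.

In No 2, 14 and $15'$b we have $\delta=1/r$. For $n=1$ the divisor $rE$ is Cartier and $\alpha(E)\ge2$. For $n=2$ the index $r$ is even and $(r/2)E$ is Cartier, by \cite[Lemma 3.8]{Ka05}. Hence $(-K_{Y_1}\cdot C)\ge2/r$ for every $C$, and Lemma \ref{lem:nef} applies. In No 2 and 14 we have $k=2$, and $c$ is co-prime to $a$ unless $a=n=2$. In No $15'$b we have $c=1$ and $k\le3$, so the sequence is contained in $(1,1,3)$.

Consider No $15'$a. Here $\alpha(E)E^3=2/r$, and a general $t\in\fm$ has $\ord_Et=1$, see \cite{Ka03} and \cite[Lemma 3.8]{Ka05}. For $n=2$, we also know from \cite[Lemmata 3.5 and 5.3]{Ka05} that $r$ is even, that $f_1^*K_X\sim(r/2)K_{Y_1}$ at $Q$, and that $D_t\cap S\cap E=\{Q\}$.

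A member $F$ with $\alpha'(F)=1/r$ has $c=1$. For $n=1$ this follows from $rc-2m=1$, and for $n=2$ from $\alpha(F)\equiv(r/2)\alpha'(F)$ modulo $\bZ$. If $Q$ is of type c$D/3$, then $n=1$ and the sequence is contained in $(1,1,1,2)$ by Theorem \ref{thm:bound}. Otherwise it is contained in $(1,1,2)$ or $(1,2,2)$ by Corollary \ref{cor:two}. In either case $\delta\le2/r$.

For $n=1$, Lemma \ref{lem:nef}(\ref{itm:n1}) gives $(-K_Z\cdot C_Z)\ge0$. For $n=2$ the same holds because $\dv_Zt-K_{Z/X}$ is effective and does not contain $C_Z$. It remains to single out $E$. The function $t$ does so unless there is a member $F\neq E$ with $\alpha(F)=\alpha(E)$. Such an $F$ has $\alpha'(F)=2/r$ and is unique. It is given over $Q$ by weights $(\rho_1,\rho_2,2,r)/r$, and $(2/r)F^3=1/\rho_1+1/\rho_2$. For the extraction of $F$ alone, (\ref{eqn:degree}) reads
\begin{align*}
K_Z^2\cdot E_Z=\frac2r\Bigl(\alpha(E)-(\ord_FE)\Bigl(\frac1{\rho_1}+\frac1{\rho_2}\Bigr)\Bigr).
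\end{align*}
Since $\ord_FE<1$, this is positive for $n=1$. It is also positive for $n=2$, because then $\rho_1$ and $\rho_2$ are even. Thus $\{E,F\}$ is admissible, and $v_E(h)<v_F(h)$ for some $h$. Now $t^Nh$ singles out $E$ in $\Sigma$ for large $N$.
\end{proof}

\begin{theorem}\label{thm:8}
In No 8, the set $\Sigma$ is admissible if and only if the point of index $2$ is not blown up. The sequence is then $(1,2)$.
\end{theorem}

\begin{proof}
Since $(-E\cdot S\cdot E)=1/6$ and $6E$ is Cartier, $C=S\cap E$ is irreducible and reduced, and $(-K_{Y_1}\cdot C)=1/6$. If only the point of index $6$ is blown up, then $\delta=1/6$. Moreover $K_Z^2\cdot E_Z=1/6-1/15>0$ by Lemma \ref{lem:8} and (\ref{eqn:degree}). Hence $\Sigma$ is admissible.

By Theorem \ref{thm:heredity}, it remains to exclude the blow-up of the point $Q$ of index $2$ alone. A general element of $\fm_Q$ has order one on the smooth curve $C$. On the index-one cover it has multiplicity two, and its intersection number with the pre-image of $C$ is two. Thus this pre-image is smooth, and the pre-images of $S$ and $E$ are smooth and transversal. It follows that $S_Z\cap E_Z=C_Z$ and $(-K_Z\cdot C_Z)=1/6-1/2<0$. We apply Lemma \ref{lem:nef}(\ref{itm:n3}).
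\end{proof}

\begin{theorem}\label{thm:6}
In No 6, the sequence is contained in $(1,1,2)$. The set $\Sigma$ fails to be admissible exactly when $P$ is of type c$E_7$ and both points are blown up.
\end{theorem}

\begin{proof}
By Yamamoto \cite{Ya18}, $P$ is of type c$E_7$ or c$E_8$, and $f_1$ is the weighted blow-up with $\wt(x,y,z,u)=(7,5,3,2)$ of
\begin{align*}
\phi=x^2+y^3+\lambda y^2u^2+yg(z,u)+h(z,u)=0,
\end{align*}
where $\phi$ has weighted order $14$. Let $\beta,\gamma,\varepsilon$ be the coefficients of $yz^3$, $z^4u$, $z^5$, and set $\ell:=\beta y+\gamma zu+\varepsilon z^2$. Then $\ell\neq0$, and $P$ is of type c$E_7$ if and only if $\beta\neq0$. The points $Q_3$, $Q_5$ of indices $3$, $5$ are the origins of the $z$-chart and the $y$-chart. Let $F_3$, $F_5$ be their Kawamata divisors. The curve $C:=E\cap D_u=(u=x^2+\beta yz^3=0)$ meets $D_y$ only at $Q_3$ and $D_z$ only at $Q_5$.

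At $Q_5$ the orbifold coordinates $x,z,u$ have weights $(1,4,1)/5$, and the equation of $E$ has initial form $x^2+\lambda u^2$. Hence $\alpha(F_5)=1$ and $\ord_{F_5}(y,z,u)=(2,2,1)$. If $F_3\in\Sigma$, then (\ref{eqn:discrepancy}) forces $\alpha(F_3)=1$ and $\ord_{F_3}E=1/3$. In this case $\ord_{F_3}z=1$, and $x,y,u$ have orders at least $3,2,1$. Every term of $\phi-z^3\ell$ then has order at least $6$, so $\ord_{F_3}\ell\ge3$.

We apply Theorem \ref{thm:criterion} and Lemma \ref{lem:bounded}. Suppose that $G\notin\Sigma$ dominates $\Sigma$. Its centre lies in $C$, by Lemma \ref{lem:centre}(\ref{itm:l1}) for $u$. If $\Sigma=\{E,F_5\}$, then $z$ singles out $E$ and $y$ singles out $F_5$. The centre has to be $Q_5$, which contradicts Lemma \ref{lem:centre}(\ref{itm:l2}). Thus this set is admissible. From now on let $F_3\in\Sigma$. It is singled out by $z$, so the centre of $G$ is not $Q_3$.

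Suppose that $\beta\neq0$. If $\Sigma=\{E,F_3\}$, then $\ell$ singles out $E$ and $D_\ell\cap C=\{Q_3\}$, so $\Sigma$ is admissible. Let both points be blown up. At $Q_3$ the divisors $D_u$ and $E$ are given by two orbifold coordinates, each of weight $1/3$. With the description at $Q_5$, we see that $(D_u)_Z$ is anti-canonical and meets $E_Z$ only in $C_Z$. By (\ref{eqn:degree}),
\begin{align*}
K_Z^2\cdot E_Z=\frac4{15}-\frac16-\frac1{10}=0.
\end{align*}
Hence $\Sigma$ is not admissible by Lemma \ref{lem:nef}(\ref{itm:n3}).

Suppose that $\beta=0$. Then $\ell=zu'$ with $u'=\gamma u+\varepsilon z$. We have $\ord_{F_3}u'\ge2$, whence $\gamma\neq0$. The values $(v_E,v_{F_3},v_{F_5})$ are $(5/2,\,{\ge}3,\,3)$ at $zu'$ and $(7/2,\,{\ge}4,\,3)$ at $yu'$. Thus all the members of $\Sigma$ are singled out. The centre of $G$ is not contained in $D_y$ and $v_G(y)\ge2$, so $\theta_G\ge4/5$. By (\ref{eqn:theta}), $v_G$ exceeds $1$ at $x$, $y$ and $z$. On the other hand $v_G(\fm)\le1$, since a general hyperplane section is Du Val. Hence $v_G(u)=v_G(u')=1$. Now $v_G(zu')\ge5/2$ gives $v_G(z)\ge v_E(z)$, so the centre is $Q_5$ by (\ref{eqn:theta}). Lemma \ref{lem:centre}(\ref{itm:l2}) gives $v_G(y)\le2$, that is, $v_G(yu')\le3$. This contradicts $G\succeq\Sigma$ if $F_5\notin\Sigma$, and Lemma \ref{lem:centre}(\ref{itm:l2}) if $F_5\in\Sigma$.
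\end{proof}

Theorems \ref{thm:ordinary}, \ref{thm:one_point}, \ref{thm:8} and \ref{thm:6} prove Theorem \ref{thm:construction}(\ref{itm:ascent}). With Sections \ref{sec:ordinary} and \ref{sec:minimal}, they also prove all the restrictions in Theorem \ref{thm:MT}(\ref{itm:list}).

\section{Examples}\label{sec:examples}
By Theorem \ref{thm:heredity}, it suffices to realise the sequences written in Table \ref{tbl:MT}.

\begin{example}
Let $n\ge1$, and let $c,c'$ be co-prime. The lattice $\Lambda$ with $b=1$ has a basis $e_1=(p,c)$, $e_2=(p',c')$. Adding a large multiple of $n(c,c')$ to $(p,p')$, we may assume that $p,p'>0$. Take $g=z^d+t^N$, where $d$ is a large multiple of $n$ and $N\ge d(c+c')$. The vectors $e_1$, $e_2$, $e_1+e_2$ give the sequence $(c,c',c+c')$ over a point of type c$A/n$.
\end{example}

\begin{example}
The following points of type c$D/2$ carry contractions (B) and (C) respectively, by \cite[Example 7.1]{Ka05}.
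\begin{align*}
&x_2^2+x_1^2t+z^4+t^{2a}=0,&&r_1=2a-1,\ a\ge3\textrm{ odd},\\
&u^2+x_1x_2+t^{3a}=x_1t+z^3+x_2=0,&&r_1=3a-2,\ a\ge2.
\end{align*}
At $Q_1$ the divisor $E$ is defined by an orbifold coordinate. At $Q_2$ its equation contains $z^4$, respectively $z^3$, where $z$ has weight $1/r_2$ for $F_2$. Hence $m_i<r_i$, and $c_i\le a$ by (\ref{eqn:determinant}). Lemma \ref{lem:c_i} and Theorem \ref{thm:ordinary} give the sequences $(2,a-2,a)$ and $(1,a-1,a)$.
\end{example}

\begin{example}\label{exl:minimal}
Let $X=(\varphi+\psi=0)\subset\bC^4_{uxyz}/\frac1n(3,2,1,1)$ be one of the following.
\begin{center}
\begin{tabular}{c|l|l|l|c}
\hline
$n$ & $\varphi$ & $\psi$ & $P$ & $k$\\
\hline
$1$ & $y^5+z^5$ & $u^2+x^3$ & c$E_8$ & $5$\\
$2$ & $y^4+z^4$ & $u^2+x^3$ & c$E/2$ & $4$\\
$3$ & $y^3+z^3$ & $u^2+x^3$ & c$D/3$ & $3$\\
$4$ & $y^2+z^2$ & $u^2+x^3$ & c$Ax/4$ & $2$\\
$2$ & $xyz$ & $u^2+x^3+y^6+z^6$ & c$D/2$ & $3$\\
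$2$ & $x^2-y^2z^2$ & $u^2+x^3+y^6+z^6$ & c$Ax/2$ & $2$\\
\hline
\end{tabular}
\end{center}
The weighted blow-up $Y$ with weights $(3,2,1,1)/n$ is given by $\varphi+s\psi=0$, where $s=0$ defines the exceptional divisor. This divisor is $(\varphi=0)\subset\bP(3,2,1,1)$. It is reduced with $k$ components, each of discrepancy $1/n$. At the $u$-vertex, and at the $x$-vertex when it lies on $Y$, we have singularities $\frac13(2,1,1)$ and $\frac12(1,1,1)$. The other singularities are the finitely many points where $\psi=0$ meets the singular locus of $\varphi=0$, and they are of type c$A$. Thus $Y\to X$ is an elementary contraction with all $a_i=1$.
\end{example}

In the last two examples, the exceptional divisor $E$ of each Gorenstein germ is quasi-smooth and avoids the singularities of the weighted projective space, except at the indicated point $Q$. Hence the weighted blow-up is a divisorial contraction. We write $E=(s=0)$ at $Q$.

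\begin{example}
Consider the weighted blow-ups of
\begin{align*}
&x_1^2+x_2^3+x_3^3+x_2x_4^3=0&&\textrm{with weights }(3,3,2,1),\\
&x_1^2+x_2^2+x_3^3+x_1x_4^2=0&&\textrm{with weights }(4,3,2,1).
\end{align*}
Their discrepancies are $2$ and $3$, and the second is from \cite{Ka03}. The origin $Q$ of the $x_2$-chart, respectively the $x_1$-chart, is the germ of Example \ref{exl:minimal} of index $3$, respectively $4$, with $s=y$. The divisors constructed there have discrepancies $1/3+2/3=1$ and $1/4+3/4=1$ over $X$. Theorem \ref{thm:construction} gives the sequences $(1,1,1,2)$ and $(1,1,3)$.
\end{example}

\begin{example}
For $n=1$ take $x_1^2+x_2x_3x_4+x_2^3+x_3^3+x_4^6=0$ with weights $(3,3,2,1)$. For $n=2$ take the point
\begin{align*}
(x_1^2+x_2x_3x_4+x_2^4+x_3^4+x_4^4=0)\subset\bC^4/\tfrac12(1,1,1,0)
\end{align*}
of type c$D/2$ with weights $(2,2,1,1)$, from \cite[Example 5.7]{Ka05}. The discrepancy is $2/n$. Set $r:=n+2$. After a change of $x_3$ and $x_4$, the origin $Q$ of the $x_2$-chart is
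\begin{align*}
(x_3x_4+s^r+x_1^2=0)\subset\bC^4_{x_3x_4sx_1}/\tfrac1r(1,-1,1,0).
\end{align*}
The vectors $(1,1)$ and $(r+2,2)$ define an elementary contraction to $Q$ by Theorem \ref{thm:MT}(\ref{itm:A}). Its divisors have discrepancies $(j/r)(1+2/n)=j/n$ over $X$, for $j=1,2$. Theorem \ref{thm:construction} gives the sequence $(1,2,2)$.
\end{example}

Every sequence in Table \ref{tbl:MT} has now been realised, and Theorem \ref{thm:MT} is proved.

\end{document}
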